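\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\w}{\omega}
\newcommand{\lrc}{\lrcorner\,}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Initial behavior of the Yang-Mills heat flow for large data in $H_{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
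Let $M$ be $\R^3$ or any bounded region in $\R^3$ with smooth boundary. We show that every $A_0\in H_{1/2}(M)$, however large, is the initial value of a solution to the Yang-Mills heat equation with finite action. We bound all covariant space and time derivatives of its curvature in $L^p(M)$, $2\le p\le\infty$, for all $t>0$. The bounds at a fixed time depend on $A_0$ only through its $H_{1/2}$ norm. The time-integrated bounds cannot have this property: for non-abelian groups the action is unbounded on a bounded subset of $H_{1/2}(\R^3)$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Yang-Mills heat equation over a region $M\subset\R^3$ with initial data of critical regularity and arbitrary size. Let $K$ be a compact connected matrix group with Lie algebra $\kf$. A time dependent $\kf$ valued 1-form $A$, with curvature $B=dA+\frac12[A\wedge A]$, solves this equation if
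\begin{equation}\label{ymh}
A'(t)=-d_{A(t)}^*B(t).
\end{equation}
Time independent gauge transformations $A^g=g^{-1}Ag+g^{-1}dg$ map solutions to solutions, so only covariant derivatives can gain regularity. Scaling singles out the Sobolev space $H_{1/2}$, and also the \emph{action}
\begin{equation}\label{action}
\rho(t)=\frac12\int_0^t s^{-1/2}\|B(s)\|_2^2\,ds .
\end{equation}

For data in $H_1$ the equation was solved by R\aa de \cite{Ra} on closed three-manifolds and by Charalambous and Gross \cite{CG1} on three-manifolds with boundary. Oh \cite{Oh} proved covariant smoothing estimates for finite energy data on $\R^3$. Gross \cite[Theorem 2.11]{G1} constructed a solution for each $A_0\in H_{1/2}(M)$, with $M$ convex or equal to $\R^3$, and proved that it has finite action if $\|A_0\|_{H_{1/2}}$ is small. For critical data in dimensions four and higher see \cite{CCH,CH}.

Our starting point is the main theorem of Charalambous and Gross in \cite{CG3}. It bounds the $L^2$ and $L^6$ norms of the time derivatives of $A$ and $B$ by functions of $t$ and $\rho(t)$. It assumes that $M$ is convex, that $\|A_0\|_{H_{1/2}}$ is small and that the action is finite, and it holds on some interval $(0,T)$. We remove these restrictions. We also allow spatial derivatives of every order and all $p\in[2,\infty]$, with constants that make the solution analytic in time. This gives the pointwise bounds, and the gauge that is smooth for all time, which were left open in \cite[Remarks 6.14 and 2.7]{CG3}.

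Once large data are admitted, one would like bounds in terms of $R=\|A_0\|_{H_{1/2}}$ alone. Perturbation theory does not provide them, because its time of validity depends on the profile of $A_0$. Nor does the decrease of the energy $\|B\|_2^2$: after rescaling, what is needed is a decay rate for large times. We prove that nevertheless
\begin{equation}\label{intro}
t^{1/2}\|B(t)\|_2^2\le CR^2e^{CR^4}
\end{equation}
for $0<t\le 1$, and for all $t>0$ if $M=\R^3$. All the fixed time estimates are therefore uniform on bounded subsets of $H_{1/2}$. We then show by an example on $\R^3$ that none of the time-integrated estimates is uniform in this sense.

The proof of \eqref{intro} has two ingredients. The first is a splitting $A=v+a$, in which $a$ carries the initial value and solves a damped covariant heat equation, while the connection $v$ starts from zero. Splittings of large critical data go back to Calder\'on \cite{Ca} for the Navier-Stokes equations. Covariant perturbation theory is also central to recent work in two dimensions \cite{BCHZ}. The second ingredient is a monotonicity formula for the curvature of $v$, weighted by the \emph{reciprocal} of a positive solution of the forward heat equation. It is a forward analog of the formulas of Hamilton \cite{H2} and Chen and Shen \cite{CS}, and like Hamilton's it rests on the matrix Harnack inequality \cite{H1}. The example is an expanding self-similar solution. Expanders are a known source of nonuniqueness in geometric flows, see \cite{Il,GR} and, for the Yang-Mills flow in dimensions above four, \cite{Ga}. Ours is found by the usual minimization of an energy with weight $e^{|x|^2/4}$.

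\section{Statement of Results}

\subsection{Notation.}

$M$ is either $\R^3$ or the closure of a bounded connected open subset of $\R^3$ with smooth boundary and outward unit normal $\nu$. Put $\theta=0$ in the first case and $\theta=1$ in the second. We fix an $Ad\,K$ invariant inner product on $\kf$, and write $\|\cdot\|_p$ for $L^p(M)$ norms and $(\cdot,\cdot)$ for the $L^2$ inner product. Repeated indices are summed. As usual $\n_j^A=\p_j+ad\,A_j$, $d_A\w=d\w+[A\wedge\w]$ and $d_A^*\w=d^*\w+[A\lrc\w]$, where $[u\lrc\cdot]$ is the pointwise adjoint of $[u\wedge\cdot]$. The symbol $u\#v$ denotes a bilinear expression with bounded constant coefficients. Constants $C$ depend only on $M$, $K$ and the inner product. Constants $C_k$ may also depend on $k$.

$W_k$ is the $L^2$ Sobolev space of order $k$. If $M\neq\R^3$ we fix one of the boundary conditions
\[
(N)\quad \w_{norm}=0,\qquad\qquad (D)\quad \w_{tan}=0,
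\]
and $H_1$ denotes the space of forms in $W_1$ that satisfy it. On $\R^3$, $H_1=W_1$. On 1-forms, $\Delta=-(d^*d+dd^*)$ is the self-adjoint Laplacian with form domain $H_1$. Its domain consists of the forms in $W_2\cap H_1$ with $(d\w)_{norm}=0$ in case $(N)$, and with $d^*\w=0$ on $\p M$ in case $(D)$. Let $\|\w\|_{H_{1/2}}=\|(1-\Delta)^{1/4}\w\|_2$. By real interpolation \cite{BL},
\begin{equation}\label{interp}
H_{1/2}=(L^2,H_1)_{1/2,2}\subset(L^2,L^6)_{1/2,2}=L^{3,2}\subset L^3 .
\end{equation}
The gauge group $\G_{3/2}$ of \cite{G1} consists of the maps $g:M\to K$ with $g-I\in W_1$ and $g^{-1}dg\in H_{1/2}$, and with $g=I$ on $\p M$ in case $(D)$. If $dg\in L^3$, then conjugation by $g$ is bounded on $L^2$ and on $H_1$, hence on $H_{1/2}$.

\subsection{Solutions and boundary conditions.}

\begin{definition}
Let $I\subset[0,\infty)$ be an interval. Following \cite{G1,CG3}, a continuous map $A:I\to L^2$ is an \emph{almost strong solution} if, for $t>0$, its distributional curvature lies in $W_1$, it is continuously differentiable into $L^2$, and \eqref{ymh} holds. It is a \emph{strong solution} if, for $t>0$, it is also continuous into $H_1$ and $B(t)\in H_1$. (This includes the Neumann or Dirichlet conditions of \cite{CG3}.) A \emph{smooth solution} is a strong solution in $C^\infty(I;W_k)$ for every $k$.

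An \emph{$L^3$ solution} is an almost strong solution which is continuous from $I$ into $L^3$ and satisfies, for $t>0$, $B(t)\in H_1$ and
\begin{equation}\label{weak}
(B,\phi)=(A,d^*\phi)+\tfrac12([A\wedge A],\phi)\quad\text{for all 2-forms }\phi\in H_1 .
\end{equation}
A solution has \emph{finite action} if $\rho(t)<\infty$ for some $t>0$.
\end{definition}

In case $(D)$, \eqref{weak} is the weak form of $A_{tan}=0$. Every strong solution is an $L^3$ solution on $I\setminus\{0\}$.

\subsection{The Main Theorem.}

\begin{notation}
We list the time derivatives of $A$ and $B$ in a single sequence,
\[
U_{2n}=\frac{B^{(n)}}{n!}\quad(n\ge0),\qquad U_{2n-1}=\frac{A^{(n)}}{n!}\quad(n\geq1).
\]
For integers $k,m\ge0$ and $2\le p\le\infty$ put $\sigma=m+k+\frac32-\frac3p$. Finally let
\[
\beta(t)=\sup_{0<s\le t}s^{1/2}\|B(s)\|_2^2,\qquad \Theta(t)=1+\beta(t)+\theta t^{1/2}.
\]
\end{notation}

\begin{theorem}\label{main}
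Let $A_0\in H_{1/2}$. Put $R=\|A_0\|_{H_{1/2}}$ if $M\ne\R^3$ and $R=\|(-\Delta)^{1/4}A_0\|_2$ if $M=\R^3$.

\smallskip\noindent
{\rm(a)} There is exactly one $L^3$ solution $A$ on $[0,\infty)$ with $A(0)=A_0$. It has finite action and is continuous into $H_{1/2}$. There is $g_0\in\G_{3/2}$ such that $A^{g_0}$ is a smooth solution on $(0,\infty)$.

\smallskip\noindent
{\rm(b)} For all $t>0$,
\begin{equation}\label{unif}
\beta(t)\le\min\big\{\rho(t),\ CR^2e^{CR^4}(1+\theta t^{1/2})\big\}.
\end{equation}
{\rm(c)} For all $t>0$, $k,m\ge0$ and $2\le p\le\infty$,
\begin{align}
t^{\sigma+\frac12}\|(\n^A)^kU_m(t)\|_p^2&\le C_k^{m+1}\,\Theta(t)^{2\sigma}\beta(t),\label{sup}\\
\int_0^ts^{\sigma-\frac12}\|(\n^A)^kU_m(s)\|_p^2\,ds&\le C_k^{m+1}\,\Theta(t)^{2\sigma}\rho(t).\label{int}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
A strong solution on $(0,T)$ has finite action if and only if it converges in $L^2\cap L^3$, as $t\downarrow0$, to some $A_0\in H_{1/2}$. In that case it is the solution of Theorem \ref{main}.
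\end{corollary}

Thus every solution considered in \cite[Theorem 2.8]{CG3} is covered. Since $\beta\le\rho$, the inequalities of that theorem follow from the cases $k=0$, $p\in\{2,6\}$ of (c). Those of \cite[Corollary 2.10]{CG3} follow from the cases $k\le1$, $p=2$. The dominating functions are now explicit and grow polynomially in $\rho$. By \eqref{sup}, $A(\cdot)$ is real analytic from $(0,\infty)$ into $L^2$.

The next theorem marks the limits of Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $M=\R^3$ and let $K$ be non-abelian.

\smallskip\noindent
{\rm(a)} There is a smooth solution on $[0,\infty)$, with initial value in the Schwartz class, such that for all $k,m,p$ as above
\[
\|(\n^A)^kU_m(t)\|_p^2=c_{kmp}(1+t)^{-\sigma-\frac12},\qquad c_{kmp}>0.
\]
{\rm(b)} There is a bounded set of initial values in $H_{1/2}$ on which, for every $t>0$, each of the integrals in \eqref{int} is unbounded. In particular $\rho(t)$ is unbounded on this set.

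\smallskip\noindent
{\rm(c)} There is an almost strong solution with $A(0)=0$ and $\|B(t)\|_2^2=ct^{-1/2}$, $c>0$, which is continuous from $[0,\infty)$ into $L^q$ for every $q\in[2,3)$.
\end{theorem}

\begin{remark}
By (a), no power of $t$ in \eqref{sup} can be improved. By (b), $\rho(t)$ in \eqref{int} cannot be replaced by a function of $R$ and $t$. By (c), both uniqueness and finiteness of the action fail if continuity into $L^3$ is weakened to continuity into $L^q$, $q<3$. We do not know whether the factor $e^{CR^4}$ in \eqref{unif} can be replaced by a polynomial.
\end{remark}

\section{Differential inequalities}\label{secdi}

In this section $A$ is a smooth solution. All time derivatives of $A$ and $B$ then lie in $H_1$, and $(d/dt)\|B\|_2^2=-2\|A'\|_2^2$.

\subsection{Pointwise identities.}

Let $a_0=0$, $a_n=A^{(n)}/n!$ for $n\geq1$, $b_n=B^{(n)}/n!$ and $e_n=(n+1)a_{n+1}$. Products of sequences are convolutions, for example $[a\wedge e]_n=\sum_{i+j=n}[a_i\wedge e_j]$. Comparing Taylor coefficients in $d_AA'=B'$, $d_A^*A'=0$, $d_AB=0$ and $d_A^*B=-A'$ gives the identities of \cite[Proposition 3.1]{CG3} in the form
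\begin{align}
d_Ae_n&=(n+1)b_{n+1}-[a\wedge e]_n,& d_A^*e_n&=-[a\lrc e]_n,\label{id1}\\
d_Ab_n&=-[a\wedge b]_n,& d_A^*b_n&=-e_n-[a\lrc b]_n.\label{id2}
\end{align}
Put $\D=d_A-d_A^*$. Dividing \eqref{id1} by $n+1$ we find
\begin{equation}\label{id3}
\D a_n=b_n+(a\#a)_n\quad(n\ge1),\qquad \D b_n=e_n+(a\#b)_n\quad(n\ge0),
\end{equation}
where the coefficients in the convolutions are bounded independently of all indices.

\subsection{Gaffney-Friedrichs-Sobolev inequalities of higher order.}

Let $\|\w\|_{(k)}=\sum_{j\le k}\|(\n^A)^j\w\|_2$. The gauge invariant Gaffney-Friedrichs inequality \cite[Theorem 2.17]{CG1}, see also \cite[Theorem 4.1]{CG3}, states that
\begin{equation}\label{GF}
\|\w\|_{(1)}^2\le C\big(\|\D\w\|_2^2+(1+\|B\|_2^4)\|\w\|_2^2\big)
\end{equation}
for every $\w\in W_1$ of a fixed degree with $\w_{tan}=0$ or $\w_{norm}=0$. It does not require convexity. The inequalities of Kato and Sobolev give $\|\w\|_6\le C\|\w\|_{(1)}$ and $\|\w\|_\infty\le C\|\w\|_{(2)}$. These three inequalities hold with uniform constants on the dilates $M/\ell$, $0<\ell\le1$, as rescaling (and, for the last one, the uniform cone condition) shows. We will also use, for $k\ge1$,
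\begin{equation}\label{prod}
\|u\#v\|_{(k)}\le C_k\big(\|u\|_{(k)}\|v\|_{(k)}^{1/2}\|v\|_{(k+1)}^{1/2}+\|v\|_{(k)}\|u\|_{(k)}^{1/2}\|u\|_{(k+1)}^{1/2}\big).
\end{equation}
Here $\#$ is built from Lie brackets. To see \eqref{prod}, use the Leibniz rule and put the factor with fewer derivatives in $L^6$ and the other in $L^3$.

\begin{lemma}\label{ell}
Let $k\ge0$ and $\|B\|_{(k)}\le L$. Then for every form $\w\in H_1\cap W_{k+1}$ of a fixed degree,
\[
\|\w\|_{(k+1)}\le C(k,L)\big(\|\D\w\|_{(k)}+\|\w\|_{(k)}\big).
\]
The constant is uniform over the regions $M/\ell$, $0<\ell\le1$.
\end{lemma}

\begin{proof}
The case $k=0$ is \eqref{GF}. Let $k\geq1$ and assume the lemma for $k-1$. Applying the Hodge star if necessary, we may suppose that $\w_{tan}=0$.

Let $N$ be a smooth vector field on $M$ equal to $\nu$ on $\p M$, with $N=0$ if $M=\R^3$. On $M/\ell$ use $N(\ell x)$, whose derivatives are bounded uniformly in $\ell$. The fields $X_j=\p_j-N_jN$ are tangent to the boundary. For $X=X_j$, the covariant Lie derivative $L_X=\iota_Xd_A+d_A\iota_X$ preserves the condition $\w_{tan}=0$, and it differs from $\n_X^A$ by a term of order zero. The commutator $[\D,L_X]\w$ is a combination of $\n^A\w$, $\w$ and $B\#\w$ with smooth coefficients. Moreover $\|B\#\w\|_{(k-1)}\le C_k\|B\|_{(k)}\|\w\|_{(k)}$. The induction hypothesis, applied to $L_X\w$, therefore gives
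\[
\|\n^A_{X_j}\w\|_{(k)}\le C(k,L)\big(\|\D\w\|_{(k)}+\|\w\|_{(k)}\big).
\]
Now $\D=\gamma_j\n_j^A$ with $\gamma_j=dx^j\wedge+\iota_{\p_j}$, and $\gamma_N=N_j\gamma_j$ has square $|N|^2$. Since $N_jX_j=(1-|N|^2)N$, it follows that
\[
\n_N^A=\gamma_N\D+(N_j-\gamma_N\gamma_j)\n^A_{X_j}.
\]
Hence $\n_j^A\w=\n^A_{X_j}\w+N_j\n_N^A\w$ obeys the same bound.
\end{proof}

\subsection{Smoothing.}

\begin{proposition}\label{smooth}
For any smooth solution on $[t/2,t]$,
\begin{equation}\label{sm}
\|(\n^A)^kU_m(t)\|_p\le C_k^{m+1}\big(t^{-1/2}+\|B(t/2)\|_2^2+\theta\big)^\sigma\|B(t/2)\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
We will find $\epsilon_0\in(0,1]$ with the following property. If $A$ is a smooth solution on $[0,1]$ over $\R^3$ or over $M/\ell$, $\ell\le1$, and $\epsilon:=\|B(0)\|_2\le\epsilon_0$, then at time $1$
\begin{equation}\label{claim}
\|a_n\|_{(k)}+\|b_n\|_{(k)}\le C_k^{n+1}\epsilon\qquad\text{for all }k,n .
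\end{equation}
This suffices. Indeed, take $\ell^{-1}=(t/2)^{-1/2}+\epsilon_0^{-2}\|B(t/2)\|_2^2+\theta$ and apply \eqref{claim} to $\ell A(\ell x,t-\ell^2+\ell^2s)$, for which $\epsilon\le\ell^{1/2}\|B(t/2)\|_2\le\epsilon_0$. Sobolev's inequality and scaling back give \eqref{sm}.

\emph{Time derivatives.} We use norms with a growing radius of analyticity, in the manner of Foias and Temam \cite{FT}. Fix $n_0$, let $r=\delta t$, and put
\[
\tn{u}_j^2=\sum_{n=0}^{n_0}(n+1)^2r^{2n}\|u_n\|_{(j)}^2,\qquad j=0,1.
\]
The sequences with $\sum(n+1)^2|x_n|^2<\infty$ form a convolution algebra. So H\"older's inequality carries over to these sums, with constants independent of $n_0$ and $r$. In particular $\tn{u\#v}_0\le C\tn u_1\tn v_1$.

Consider an interval $[0,t_1]$ on which $\tn a_1\le\delta$, and let $X=\tn a_0^2+\tn b_0^2$. If $\delta$ is small, then \eqref{id3} and \eqref{GF} give, after absorbing the quadratic terms,
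\begin{equation}\label{two}
\tn a_1\le CX^{1/2},\qquad \tn b_1\le C(\tn e_0+\tn b_0).
\end{equation}
By \eqref{id1}, \eqref{id2} and integration by parts we have the following identities, the last two for $n\ge1$:
\begin{align*}
\tfrac12\tfrac d{dt}\|b_n\|_2^2&=-\|e_n\|_2^2-([a\lrc b]_n,e_n)+(b_n,[a\wedge e]_n),\\
n\|b_n\|_2^2&=(d_A^*b_n,e_{n-1})+(b_n,[a\wedge e]_{n-1}),\\
\tfrac12\tfrac d{dt}\big(r^{2n}\|a_n\|_2^2\big)&=r^{2n}(a_n,e_n)+\delta r^{2n-1}(a_n,e_{n-1}).
\end{align*}
The second identity controls the term $\delta nr^{2n-1}\|b_n\|_2^2$ that comes from differentiating the weight. Sum over $n$, and in the cubic terms put $a$ and $b$ in $L^4$ and $e$ in $L^2$. This gives
\[
\tfrac12X'+\tn e_0^2\le C\delta\tn b_1\tn e_0+C\tn a_0\tn e_0 .
\]
Fix $\delta$ small. Then \eqref{two} yields $X'\le CX$. As $X(0)=\epsilon^2$, we get $X\le C\epsilon^2$ and $\tn a_1\le C\epsilon$ on $[0,t_1]$. Choose $\epsilon_0$ so that this last bound is at most $\delta/2$. Since $\tn a_1=0$ at $t=0$, continuity shows that we may take $t_1=1$.

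So at time $1$ we have $\|a_n\|_{(1)}+\|b_n\|_2\le C\delta^{-n}\epsilon$ for all $n$. With $r=\delta/2$ in place of $\delta$, it follows that $\tn e_0\le C\epsilon$, and the second inequality in \eqref{two} remains valid. This proves \eqref{claim} for $k=1$.

\emph{Space derivatives.} Assume \eqref{claim} for some $k\ge1$. We may suppose $\epsilon>0$. Put $x_n=\epsilon^{-1}\max_{i\le n}(\|a_i\|_{(k+1)}+\|b_i\|_{(k+1)})$, which is finite. Lemma \ref{ell}, \eqref{id3} and \eqref{prod} give $x_n\le C_k^{n+1}(1+x_n^{1/2})$, with a larger $C_k$. Hence $x_n\le C_{k+1}^{n+1}$.
\end{proof}

\begin{corollary}\label{corsm}
Suppose that a solution has finite action, that $\|B\|_2$ is nonincreasing, and that \eqref{sm} holds at all times in $(0,t]$. Then $\beta(t)\le\rho(t)$, and \eqref{sup} and \eqref{int} hold.
\end{corollary}

\begin{proof}
Monotonicity gives $s^{1/2}\|B(s)\|_2^2\le\rho(s)$. For $s\le t$, \eqref{sm} gives
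\[
s^\sigma\|(\n^A)^kU_m(s)\|_p^2\le C_k^{m+1}\Theta(t)^{2\sigma}\|B(s/2)\|_2^2 .
\]
Multiply by $s^{1/2}$, or multiply by $s^{-1/2}$ and integrate.
\end{proof}

\section{Initial behavior}\label{secib}

\subsection{From finite action to an initial value.}

\begin{lemma}\label{trace}
Let $A$ be a strong solution on $(0,T]$ with finite action. Suppose that \eqref{int} holds and that $A'$ is continuous into $H_1$. Then $A$ extends to a continuous map from $[0,T]$ into $H_{1/2}$.
\end{lemma}

\begin{proof}
For $Y=L^6$ or $Y=H_1$, the $J$-method of real interpolation \cite[Chapter 3]{BL} gives
\begin{equation}\label{J}
\|A(t_2)-A(t_1)\|^2_{(L^2,Y)_{1/2,2}}\le C\int_{t_1}^{t_2}\big(s^{1/2}\|A'\|_2^2+s^{3/2}\|A'\|_Y^2\big)ds .
\end{equation}
By \eqref{int} with $m=1$, the integral converges at $0$ when $Y=L^6$. So $A$ is bounded in $L^3$, by \eqref{interp}. Consequently
\[
\|A'\|_{H_1}\le C\big(\|\n^AA'\|_2+\|A\|_3\|A'\|_6+\|A'\|_2\big),
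\]
and \eqref{int} shows that the integral also converges at $0$ when $Y=H_1$.
\end{proof}

\subsection{From an initial value to finite action.}

We use the gauge fixing procedure of Zwanziger, Donaldson and Sadun, as in \cite{CG1,G1}, with a norm of Fujita-Kato type \cite{FK} that contains the action.

\begin{proposition}\label{local}
Let $A_0\in H_{1/2}$. There exist $T>0$, an $L^3$ solution $A\in C([0,T];H_{1/2})$ with finite action and $A(0)=A_0$, and $g_0\in\G_{3/2}$, such that $\hat A=A^{g_0}$ is a smooth solution on $(0,T]$. The time $T$ can be chosen uniformly for $A_0$ in a bounded subset of $H_1$.
\end{proposition}

\begin{proof}
Consider the parabolic equation
\begin{equation}\label{ZDS}
Z'=-d_Z^*B_Z-d_Zd^*Z=\Delta Z+Z\#\n Z+Z\#Z\#Z,\qquad Z(0)=A_0,
\end{equation}
where $B_Z$ is the curvature of $Z$. For a continuous path $Z:(0,T]\to H_1$, $T\le1$, put $\psi(t)=t^{1/4}\|Z(t)\|_{H_1}$ and
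\[
\|Z\|_T=\sup_{0<t\le T}\psi(t)+\Big(\int_0^T\psi(t)^2\,\frac{dt}t\Big)^{1/2}.
\]
By the spectral theorem $\|e^{t\Delta}A_0\|_T\to0$ as $T\downarrow0$, uniformly on bounded subsets of $H_1$.

The quadratic term in \eqref{ZDS} has $L^{3/2}$ norm at most $C\|Z\|_{H_1}^2$, and the cubic term has $L^2$ norm at most $C\|Z\|_{H_1}^3$. By \eqref{interp} and duality, $e^{t\Delta}$ maps $L^{3/2}$ to $H_1$ with norm at most $Ct^{-3/4}$. So the Duhamel integral $\mathcal I(t)$ satisfies
\[
t^{1/4}\|\mathcal I(t)\|_{H_1}\le C\int_0^1\Big(\frac{\psi(t\tau)^2}{(1-\tau)^{3/4}\tau^{1/2}}+\frac{\psi(t\tau)^3}{(1-\tau)^{1/2}\tau^{3/4}}\Big)d\tau .
\]
Minkowski's inequality gives $\|\mathcal I\|_T\le C(\|Z\|_T^2+\|Z\|_T^3)$, and differences are estimated in the same way. For small $T$ the contraction principle yields a solution with $\|Z\|_t\le2\|e^{s\Delta}A_0\|_t$ for all $t\le T$. In the same way $\|\mathcal I(t)\|_{H_{1/2}}\le C\|Z\|_t^2$, so $Z(t)\to A_0$ in $H_{1/2}$ as $t\downarrow0$.

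Since $H_1$ is subcritical, the usual parabolic bootstrap shows that $Z\in C^\infty((0,T];W_k)$ for all $k$, with $Z(t)$ in the domain of $\Delta$ (compare \cite{CG1,G1}). In particular $B_Z\in H_1$. Also $\|B_Z\|_2\le C(1+\|Z\|_3)\|Z\|_{H_1}$, and therefore $\int_0^Tt^{-1/2}\|B_Z\|_2^2\,dt<\infty$.

Solve $g'g^{-1}=d^*Z$ with $g(T)=I$, and put $\hat A=Z^g$. Then $\hat A$ solves \eqref{ymh} and $\hat B\in H_1$. In case $(D)$, $g=I$ on $\p M$, so $\hat A_{tan}=0$. In case $(N)$, $\hat B_{norm}=0$ implies $\hat A'_{norm}=0$, so $\hat A_{norm}=0$. Thus $\hat A$ is a smooth solution on $(0,T]$ with finite action. By Corollary \ref{corsm} and Lemma \ref{trace}, $\hat A(t)$ converges in $H_{1/2}$ to some $\hat A_0$ as $t\downarrow0$.

Since $\|g'\|_2\le Ct^{-1/4}$, $g(t)-I$ converges in $L^2$ to some $g_0-I$. Then
\[
dg=g\hat A-Zg\longrightarrow g_0\hat A_0-A_0g_0\quad\text{in }L^2\cap L^3 .
\]
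Hence $dg_0\in L^2\cap L^3$ and $g_0^{-1}dg_0=\hat A_0-g_0^{-1}A_0g_0\in H_{1/2}$, so that $g_0\in\G_{3/2}$. Define
\begin{equation}\label{back}
A(t)=\hat A(t)^{g_0^{-1}}=A_0+g_0\big(\hat A(t)-\hat A_0\big)g_0^{-1}.
\end{equation}
This is continuous into $H_{1/2}$. It is the limit in $L^2\cap L^3$, as $s\downarrow0$, of the smooth solutions $\hat A(t)^{g(s)^{-1}}$. So \eqref{weak} holds with $B=g_0\hat Bg_0^{-1}\in H_1$, and \eqref{ymh} follows by conjugation.
\end{proof}

\subsection{Uniqueness.}

The next result is an analog of uniqueness in $C([0,T];L^3)$ for the Navier-Stokes equations \cite{FLT}. Nothing is assumed about the action of $A$.

\begin{proposition}\label{uniq}
Let $A$ and $\tilde A$ be $L^3$ solutions on $[0,T]$ with the same initial value. Suppose that $\tilde A$ has finite action and that $\tilde A^g$ is a smooth solution on $(0,T]$ for some $g\in\G_{3/2}$. Then $A=\tilde A$.
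\end{proposition}

\begin{proof}
The hypotheses persist at later initial times, so it is enough to prove equality near $t=0$. In this proof $C$ may depend on the two solutions.

The range of $A$ is compact in $L^3$, so $A(t)$ is, uniformly in $t$, the sum of a bounded form and a form that is small in $L^3$. The classical Gaffney inequality therefore gives
\begin{equation}\label{G3}
\|\w\|_{H_1}\le C\big(\|d_A\w\|_2+\|d_A^*\w\|_2+\|\w\|_2\big),\qquad\w\in H_1 .
\end{equation}
The identity $d_AB=0$ follows by mollifying $A$ in the interior. So $\|B\|_{H_1}\le C(\|A'\|_2+\|B\|_2)$, while \eqref{weak} gives $\|B\|_2^2\le C\|B\|_{H_1}$. Hence $B$ is locally bounded in $H_1$ for $t>0$, and by \eqref{weak} it is weakly continuous there.

If two connections satisfy \eqref{weak}, then
\begin{equation}\label{diff}
(B_1-B_2,\phi)=\big(A_1-A_2,\ d^*_{(A_1+A_2)/2}\,\phi\big),\qquad\phi\in H_1 .
\end{equation}
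Put $v=A-\tilde A$ and $b=B-\tilde B$. Then $d_Ab=-[v\wedge\tilde B]$ and $d_A^*b=-v'-[v\lrc\tilde B]$. We claim that for $t>0$
\begin{align*}
\tfrac d{dt}\|v\|_2^2+2\|b\|_2^2&=-(2\tilde B+b,[v\wedge v]),\\
\tfrac d{dt}\|b\|_2^2+2\|v'\|_2^2&=-2(v',[v\lrc\tilde B])+2(\tilde A',[v\lrc b]).
\end{align*}
The first identity follows from \eqref{diff} with $\phi=b$. For the second, apply \eqref{diff} to each solution at the times $t+h$ and $t$, with $\phi=b(t+h)+b(t)$, and divide by $h$. The difference quotients of $A$ and $\tilde A$ converge strongly in $L^2$, and $\phi\to2b(t)$ weakly in $H_1$. The limit is $2(A',d_A^*b)-2(\tilde A',d_{\tilde A}^*b)$, which gives the stated formula.

Let $0<\delta\le1$. By Corollary \ref{corsm} and continuity, there is an interval $(0,T']$, $T'\leq1$, on which
\[
\|v\|_3\le\delta,\qquad \|\tilde B\|_p+t^{1/2}\|\tilde A'\|_p\le\delta\, t^{\frac3{2p}-1}\quad(p=3,6,\infty).
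\]
On this interval
\[
q:=\int_M\big(|\tilde B|+t|\tilde B|^2+t^2|\tilde A'|^2\big)|v|^2\le C\min\big(\delta\|v\|_2^2/t,\ t^{-1/2}\big).
\]
Fix $s\ge0$. For $t>s$ let $\tau=t-s$, $F_s=\|v\|_2^2+\tau\|b\|_2^2$ and $Y^2=\frac12\|b\|_2^2+\tau\|v'\|_2^2$. The two identities give
\[
F_s'+Y^2\le Cq+C\int_M|b||v|^2 .
\]
By \eqref{G3}, $\|b\|_6\le C\tau^{-1/2}(Y+q^{1/2})$, and so $\|b\|_3\le C\tau^{-1/4}(Y+q^{1/2})$. The last integral is at most $\min(\|b\|_6\|v\|_3\|v\|_2,\|b\|_3\|v\|_3^2)$. Young's inequality now gives
\[
F_s'\le C\min\big(\delta\|v\|_2^2/\tau,\ \tau^{-1/2}\big),
\]
with $C$ independent of $\delta$. The second bound gives $F_s(t)\le\|v(s)\|_2^2+Ct^{1/2}$ for $s>0$. Letting $s\downarrow0$ we get $F_0(t)\le Ct^{1/2}$. The first bound, with $C\delta\le1/4$, shows that $t^{-1/4}F_0(t)$ is nonincreasing. Hence $F_0=0$ on $(0,T']$.
\end{proof}

\section{A uniform bound on the curvature}\label{secunif}

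\begin{proposition}\label{apriori}
Let $A$ be a smooth solution on $[0,1]$ whose initial value $A_0$ lies in the domain of $\Delta$, and let $R=\|A_0\|_{H_{1/2}}$. Then $\beta(1)\le CR^2e^{CR^4}$.
\end{proposition}

Throughout this section $0<t\le1$, and $C_R$ denotes any constant of the form $Ce^{CR^4}$. We may assume that $A_0\neq0$. Let $\Gamma_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$. Let $\mu$ be the measure $|A_0|^3dx$ on $M$, and $|\mu|\le CR^3$ its mass. When $M=\R^3$ all boundary terms are absent.

\subsection{The splitting.}

Let $a$ be a time dependent 1-form. Put $v=A-a$ and $D=\n^v$. Let $G$ be the curvature of $v$, and let
\[
E_j=D_iG_{ij},\qquad \zeta=D_ia_i=-d_A^*a .
\]
Then $B_{ij}=G_{ij}+\n_i^Aa_j-D_ja_i$ and $D_iD_ja_i=D_j\zeta+[G_{ij},a_i]$. So \eqref{ymh}, which reads $A_j'=\n_i^AB_{ij}$, becomes
\[
A_j'=E_j-D_j\zeta+2[a_i,G_{ij}]+\n_i^A\n_i^Aa_j-[a_i,D_ja_i].
\]
Choose a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. With a constant $\kappa>0$ to be fixed below, define $a$ by
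\begin{equation}\label{eqa}
a_j'=\n_i^A\n_i^Aa_j-[a_i,D_ja_i]-\lambda a_j,\qquad \lambda=\kappa|a|^2\chi(32\kappa t|a|^2),\qquad a(0)=A_0 .
\end{equation}
Here $D_ja_i=\n_j^Aa_i-[a_j,a_i]$. The boundary conditions are
\[
(N)\quad a_{norm}=0,\ \ (d_Aa)_{norm}=0,\qquad\qquad(D)\quad a_{tan}=0,\ \ \zeta=0 .
\]
Then $v(0)=0$ and
\begin{equation}\label{eqv}
v'=E+h-d_v\zeta,\qquad h_j=2[a_i,G_{ij}]+\lambda a_j .
\end{equation}
In case $(N)$ the formula $G=B-d_Aa+\frac12[a\wedge a]$ shows that $G_{norm}=0$. In case $(D)$ we have $v_{tan}=0$, hence $G_{tan}=0$, and $(E+h)_{tan}=0$ by \eqref{eqv}.

Equation \eqref{eqa} is a semilinear parabolic system with smooth coefficients. Its boundary conditions are lower order perturbations of those of $\Delta$, and $A_0$ satisfies them. By the standard $L^p$ theory \cite[Chapter VII]{LSU} it has a local solution that is bounded, continuous into $W_1$ and smooth for $t>0$, with $a'$ square integrable in space and time. Since the nonlinearity is at most linear in $\n a$, the solution continues as long as $\|a\|_\infty$ stays bounded.

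Differentiating the condition $a_{norm}=0$ or $a_{tan}=0$ along $\p M$, and using the second boundary condition, gives
\begin{equation}\label{bdry}
|\la\n_\nu^Aa,y\ra|\le C|a||y|\quad\text{on }\p M,\qquad\text{for every 1-form }y\in H_1 .
\end{equation}
Indeed the inner product equals $-(\p_j\nu_i)\la a_i,y_j\ra$ in case $(N)$ and $-(\operatorname{div}\nu)\la a,y\ra$ in case $(D)$.

\begin{lemma}\label{lema}
For a suitable $\kappa$, the solution $a$ exists on $[0,1]$, and
\begin{equation}\label{a1}
\int_0^1\|a\|_\infty^2dt\le C(R^2+R^4),\qquad |a|^3\le C_R\,\Gamma_t*\mu .
\end{equation}
Moreover
\begin{equation}\label{a2}
\|a\|_2^2+\|a\|_4^4\le C_RR^2t^{-1/2},\qquad\int_0^1\|a\|_5^5\,dt\le C_RR^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Young's inequality we can fix $\kappa$, depending only on $\kf$, so that
\[
(\p_t-\Delta)|a|^2\le-|\n^Aa|^2+2\kappa|a|^4-2\lambda|a|^2\le-|\n^Aa|^2+|a|^2\min\Big(2\kappa|a|^2,\frac1{8t}\Big).
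\]
By \eqref{bdry}, $\p_\nu|a|^2\le C|a|^2$. Put $w=e^{-\psi-C_1t}|a|^2$, where $\psi\ge0$ is a fixed smooth function on $M$ with $\p_\nu\psi$ large ($\psi=0$ on $\R^3$). The cross term $2\n\psi\cdot\n|a|^2$ is at most $|\n^Aa|^2+C|a|^2$. So, for $C_1$ large,
\begin{equation}\label{w}
(\p_t-\Delta)w\le Vw,\qquad \p_\nu w\le0,\qquad V=\min\Big(Cw,\frac1{8t}\Big).
\end{equation}
Let $P_t$ be the scalar Neumann heat semigroup of $M$. As in the Neumann domination method of \cite{CG2}, the maximum principle gives
\begin{equation}\label{dom}
w(t)\le\exp\Big(\int_s^t\|V\|_\infty\Big)P_{t-s}w(s).
\end{equation}
Since $V\le1/(8t)$, $a$ stays bounded and exists on $[0,1]$.

For $t\le1$ the kernel of $P_t$ is at most $Ct^{-3/2}e^{-|x-y|^2/5t}$ \cite[Theorem 3.2.9]{Da}. Hence $u:=P_tw(0)\le C\,\Gamma_{5t/4}*|A_0|^2$, with $A_0$ extended by zero. For a set $\Omega$ of finite measure,
\[
\int_0^\infty\|\Gamma_t*1_\Omega\|_\infty dt\le\int_0^\infty\min(1,|\Omega|t^{-3/2})\,dt=3|\Omega|^{2/3}.
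\]
The layer cake formula and \eqref{interp} therefore give the first of the bounds
\begin{equation}\label{u}
\int_0^1\|u\|_\infty dt\le C\|A_0\|_{L^{3,2}}^2\le CR^2,\qquad\int_0^1t^{-1/2}\|u\|_2^2\,dt\le CR^4 .
\end{equation}
The second follows from Plancherel's theorem and the embedding $L^{3/2}(\R^3)\subset\dot H_{-1/2}$, applied to $|A_0|^2$.

Let $z=(w-u)_+$. Considering the cases $w\le2u$ and $w>2u$ separately, we see that $Vw\le Cu^2+z/(4t)$. Duhamel's formula gives
\[
\|z(t)\|_1\le\int_0^t\|Vw\|_1ds\le\int_0^t\Big(C\|u\|_2^2+\frac{\|z\|_1}{4s}\Big)ds .
\]
The first inequality shows that $\|z(t)\|_1=O(t)$, so $\mathcal J=\int_0^1t^{-3/2}\|z\|_1dt$ is finite. The second, with Fubini's theorem and \eqref{u}, gives $\mathcal J\le CR^4+\frac12\mathcal J$. By \eqref{dom} with $s=t/2$,
\[
\|w(t)\|_\infty\le2\|u(t)\|_\infty+Ct^{-3/2}\|z(t/2)\|_1 .
\]
Integration proves the first inequality in \eqref{a1}.

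Now \eqref{dom} with $s=0$ and $V\le Cw$ gives $|a|^2\le C_Ru$. Since $\frac15=\frac23\cdot\frac14+\frac13\cdot\frac1{10}$, H\"older's inequality gives $u\le C(\Gamma_t*\mu)^{2/3}$. This completes the proof of \eqref{a1}. It also shows that $\|a\|_2^2\le C_RR^2$, $\|a\|_3\le C_RR$ and $\|a\|_\infty\le C_RRt^{-1/2}$, and \eqref{a2} follows.
\end{proof}

\subsection{The weight.}

If $M\ne\R^3$, fix a thin collar of $\p M$ in $M$. Write its points as $y=\pi-d\,\nu(\pi)$ with $\pi\in\p M$, and put $y^*=\pi+d\,\nu(\pi)$. Let $\mu^*$ be the image under $y\mapsto y^*$ of the restriction of $\mu$ to the collar. If $M=\R^3$ let $\mu^*=0$. Define
\[
\eta=|\mu|+\Gamma_t*(\mu+\mu^*),\qquad f=-\log\eta .
\]
Then $|\mu|\le\eta\le C|\mu|t^{-3/2}$. Since $\eta$ solves the heat equation, $f_t=\Delta f-|\n f|^2$.

\begin{lemma}\label{lemf}
The Hessian of $f$ satisfies $(f_{ij})\le I/(2t)$. Moreover $|\n f|\le Ct^{-9/16}$ on $M$, and $|\p_\nu f|\le Ct^{-1/4}$ on $\p M$.
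\end{lemma}

\begin{proof}
The function $e^{|x|^2/4t}\eta$ is a positive superposition of the exponentials $e^{x\cdot y/2t}$, so it is log-convex. This is the first assertion, which is the Euclidean case of Hamilton's inequality \cite{H1}.

Let $r=t^{7/16}$. Then $|\n\Gamma_t(x)|\le C$ for $|x|\ge r/3$, and $|\n\Gamma_t(x)|\le(r/2t)\Gamma_t(x)$ for $|x|\le r$. As $\eta\ge|\mu|$, the bound on $\n f$ follows.

Let $x\in\p M$. Points $y$ outside the collar contribute at most $C|\mu|$ to $|\p_\nu\eta(x)|$. So do the pairs $y,y^*$ with $|x-y|>r$, because $|x-y^*|\ge|x-y|/3$. For the remaining pairs $d\le r$ and $|x-\pi|\le2r$, and
\begin{align*}
-2t\,\p_\nu\big(\Gamma_t(x-y)+\Gamma_t(x-y^*)\big)
&=2(x-\pi)\cdot\nu(x)\,\Gamma_t(x-y)\\
&\quad+(x-y^*)\cdot\nu(x)\big(\Gamma_t(x-y^*)-\Gamma_t(x-y)\big).
\end{align*}
Both $(x-\pi)\cdot\nu(x)$ and $(x-\pi)\cdot\nu(\pi)$ are $O(r^2)$. Hence $|x-y^*|^2-|x-y|^2=O(r^3)$, and $r^3\le t$. So the right side is $O(r^2+r^4/t)\Gamma_t(x-y)$. Finally $r^2/t+r^4/t^2\le2t^{-1/4}$.
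\end{proof}

\subsection{The monotonicity formula.}

\begin{lemma}\label{mono}
With $|G|^2=\sum_{i<j}|G_{ij}|^2$,
\begin{equation}\label{monoeq}
\frac d{dt}\int_M\frac{|G|^2}\eta\le\Big(\frac1t+C\theta t^{-13/16}\Big)\int_M\frac{|G|^2}\eta+\int_M\frac{|h|^2}\eta .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=e^f=1/\eta$ and $Y_j=f_iG_{ij}$. By \eqref{eqv}, $G'=d_v(E+h)-[G,\zeta]$, and the last term is pointwise orthogonal to $G$. Integrating by parts, with no boundary term in either case, we get
\begin{equation}\label{m1}
\frac d{dt}\int_M\phi|G|^2=\int_M\phi\Big(f_t|G|^2-2|E+Y|^2+2\la E+Y,Y\ra-2\la E+Y,h\ra\Big).
\end{equation}
Let $T_{ij}=\la G_{ik},G_{jk}\ra-\frac12\delta_{ij}|G|^2$. The Bianchi identity gives $\p_iT_{ij}=\la E_k,G_{jk}\ra$. On $\p M$ we have $\nu_iT_{ij}=\pm\frac12|G|^2\nu_j$, with the sign $-$ in case $(N)$ and $+$ in case $(D)$. For a vector field $X$, the divergence theorem applied to $\phi T_{ij}X_j$ gives
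\begin{equation}\label{m2}
\int_M\phi\la E+Y,\iota_XG\ra=\int_M\phi\Big(\tfrac12(X\cdot\n f)|G|^2-T_{ij}\p_iX_j\Big)\pm\frac12\int_{\p M}\phi|G|^2X\cdot\nu .
\end{equation}
Take $X=\n f$, so that $\iota_XG=Y$, and insert \eqref{m2} into \eqref{m1}. The interior terms that do not involve $E$ add up to $\phi$ times
\[
(f_t+|\n f|^2)|G|^2-2T_{ij}f_{ij}=2f_{ij}\big(\delta_{ij}|G|^2-\la G_{ik},G_{jk}\ra\big)=2f_{ij}\la(*G)_i,(*G)_j\ra .
\]
By Lemma \ref{lemf} this is at most $|G|^2/t$. Therefore
\[
\frac d{dt}\int_M\phi|G|^2\le\int_M\phi\Big(\frac{|G|^2}t-|E+Y|^2+|h|^2\Big)+Ct^{-1/4}\int_{\p M}\phi|G|^2 .
\]
Next take for $X$ in \eqref{m2} a fixed extension of $\nu$. This gives
\[
\int_{\p M}\phi|G|^2\le C\int_M\phi\big(t^{-9/16}|G|^2+|E+Y||G|\big).
\]
Young's inequality completes the proof.
\end{proof}

\begin{corollary}\label{corG}
$\|G(t)\|_2^2\le C_RR^2t^{-1/2}$.
\end{corollary}

\begin{proof}
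For small $t$ we have $\lambda=0$. There \eqref{m1} with $f=0$ gives $(d/dt)\|G\|_2^2\le C\|a\|_\infty^2\|G\|_2^2$. Since $G(0)=0$, $G$ vanishes near $t=0$.

In general $\lambda=0$ unless $32\kappa t|a|^2\ge1$. So, by \eqref{a1},
\[
|h|^2\le C|a|^2|G|^2+Ct|a|^8\le C\|a\|_\infty^2|G|^2+C_R\,t\,\eta\,|a|^5 .
\]
By Lemma \ref{mono}, the function $\Phi=t^{-1}\int_M|G|^2/\eta$ satisfies
\[
\Phi'\le C\big(t^{-13/16}+\|a\|_\infty^2\big)\Phi+C_R\|a\|_5^5 .
\]
Lemma \ref{lema} and Gronwall's inequality give $\Phi\le C_RR^2$. Finally $\|G\|_2^2\le t\|\eta\|_\infty\Phi\le CR^3t^{-1/2}\Phi$.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}.}

Since $|B|\le|G|+C|\n^Aa|+C|a|^2$, Corollary \ref{corG} and \eqref{a2} give
\begin{equation}\label{e1}
\tfrac d{dt}\big(t\|B\|_2^2\big)+2t\|A'\|_2^2=\|B\|_2^2\le C_2\|\n^Aa\|_2^2+C_RR^2t^{-1/2}
\end{equation}
for some constant $C_2$. To control $\n^Aa$ we compare $a$ and $A$ with $S=e^{t\Delta}A_0$. The spectral theorem, \eqref{interp} and Agmon's inequality $\|S\|_\infty^2\le C\|S\|_{W_1}\|S\|_{W_2}$ give
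\[
\|S\|_{H_1}^2+t\|S'\|_2^2+\|S\|_4^4\le C_RR^2t^{-1/2},\qquad\int_0^1\|S\|_\infty^2dt\le CR^2 .
\]
Put $y=a-S$, $\xi=A-S$ and $\gamma=\|a\|_\infty^2+\|S\|_\infty^2$. Then $\int_0^1\gamma\,dt\le C(R^2+R^4)$. Since $\xi'=A'-S'$,
\begin{equation}\label{e2}
\tfrac d{dt}\|\xi\|_2^2\le\tfrac1{4t}\|\xi\|_2^2+8t\|A'\|_2^2+C_RR^2t^{-1/2}.
\end{equation}
Pair \eqref{eqa} with $y\in H_1$ and use \eqref{bdry}. This gives
\begin{align*}
\tfrac12\tfrac d{dt}\|y\|_2^2+\|\n^Aa\|_2^2\le{}&\|\n^Aa\|_2\|\n^AS\|_2+\|S'\|_2\|y\|_2+C\int_{\p M}\big(|a|^2+|S|^2\big)\\
&+C\|a\|_\infty\|y\|_2\big(\|\n^Aa\|_2+\|a\|_4^2\big).
\end{align*}
Here $\|\n^AS\|_2\le\|\n S\|_2+C\|S\|_\infty\|\xi\|_2+C\|S\|_4^2$. By the trace inequality and Kato's inequality, the boundary term is at most $\frac18\|\n^Aa\|_2^2+C\|a\|_2^2+C\|S\|_{H_1}^2$. Young's inequality and \eqref{a2} now give
\begin{equation}\label{e3}
\tfrac d{dt}\|y\|_2^2+\|\n^Aa\|_2^2\le\big(\tfrac1{4t}+C\gamma\big)\|y\|_2^2+C\gamma\|\xi\|_2^2+C_RR^2t^{-1/2}.
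\end{equation}
Let $\mathcal E=4t\|B\|_2^2+\|\xi\|_2^2+4C_2\|y\|_2^2$. Adding \eqref{e1}, \eqref{e2} and \eqref{e3} with these weights, we find
\[
\mathcal E'\le\big(\tfrac1{4t}+C\gamma\big)\mathcal E+C_RR^2t^{-1/2}.
\]
As $\mathcal E(t)=O(t)$ at $t=0$, Gronwall's inequality gives
\[
t^{-1/4}\mathcal E(t)\le C_RR^2\int_0^ts^{-3/4}ds .
\]
Thus $t\|B(t)\|_2^2\le C_RR^2t^{1/2}$. \qed

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that the smooth solution $\hat A$ of Proposition \ref{local} extends to $(0,\infty)$. Suppose that it has been extended smoothly to $(0,T^*)$, with $T^*<\infty$. By Proposition \ref{smooth}, $\|\hat A'\|_\infty$ and $\|\hat A'\|_{(1)}$ are bounded near $T^*$. Hence $\hat A$ is bounded near $T^*$, first in $L^\infty$ and then in $H_1$.

Apply Proposition \ref{local} at a time $t_1$ close to $T^*$. We obtain a solution $A_1$ that exists beyond $T^*$, and $g_1\in\G_{3/2}$ such that $A_1^{g_1}$ is smooth for $t>t_1$. By Proposition \ref{uniq}, $A_1=\hat A$ on $[t_1,T^*)$. At any time in $(t_1,T^*)$ we therefore have $dg_1=g_1A_1^{g_1}-\hat Ag_1$, an equation with smooth coefficients. It shows inductively that $dg_1\in W_k$ for all $k$, and also that $g_1^{-1}dg_1\in H_1$. So $A_1$ is itself a smooth solution for $t>t_1$, and it extends $\hat A$ past $T^*$.

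Define $A$ on $[0,\infty)$ by \eqref{back}. As in Proposition \ref{local}, it is an $L^3$ solution and is continuous into $H_{1/2}$. Proposition \ref{uniq} completes the proof of (a).

Conjugation by $g_0$ preserves $W_1$ and carries $\n^{\hat A}$ to $\n^A$. So all the derivatives $(\n^A)^kU_m$ exist in the weak sense and have the same pointwise norms as those of $\hat A$. Part (c) and the inequality $\beta\le\rho$ follow from Proposition \ref{smooth} and Corollary \ref{corsm}.

Let $Z$ and $g$ be as in the proof of Proposition \ref{local}. For small $s>0$, the map $t\mapsto\hat A(s+t)^{g(s)^{-1}}$ is a smooth solution on $[0,1]$. Its initial value $Z(s)$ lies in the domain of $\Delta$, and $Z(s)\to A_0$ in $H_{1/2}$. Apply Proposition \ref{apriori} and let $s\downarrow0$. We get
\[
\beta(1)\le C\|A_0\|_{H_{1/2}}^2\exp\big(C\|A_0\|_{H_{1/2}}^4\big).
\]
If $M\ne\R^3$ this proves (b), because $\|B\|_2$ is nonincreasing. If $M=\R^3$, apply it to $\ell A(\ell x,\ell^2t)$. The left side becomes $\beta(\ell^2)$, and the $H_{1/2}$ norm of the initial value tends to $\|(-\Delta)^{1/4}A_0\|_2$ as $\ell\to\infty$. This proves (b).
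\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $A$ converges as stated, then it is an $L^3$ solution on $[0,T)$. By Proposition \ref{uniq} it is the solution of Theorem \ref{main}, and so it has finite action.

Conversely, suppose that $A$ has finite action. For each $s\in(0,T)$ we have $A(s)\in H_1$. By Proposition \ref{uniq}, $A$ agrees on $[s,T)$ with the solution of Theorem \ref{main} started at time $s$. Hence $\|B\|_2$ is nonincreasing, \eqref{sm} holds at all times, and $A'$ is continuous into $H_1$. Corollary \ref{corsm} and Lemma \ref{trace} show that $A(t)$ converges in $H_{1/2}$ as $t\downarrow0$.
\end{proof}

\section{An expanding solution}

Since $K$ is non-abelian, there are nonzero $\tau_1,\tau_2,\tau_3\in\kf$ with $[\tau_i,\tau_j]=\epsilon_{ijk}\tau_k$. Let $r=|x|$ and $n=x/r$. For a function $w(r)$ consider the classical spherically symmetric connection
\[
A[w]=\frac{1-w}{r^2}\,\Omega,\qquad\Omega=\epsilon_{aij}\,x_j\,\tau_a\,dx^i .
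\]
Direct computation gives
\begin{gather*}
(*B)_i=\Big(\frac{w^2-1}{r^2}n_in_a+\frac{w_r}r(\delta_{ia}-n_in_a)\Big)\tau_a,\\
d_A^*B=\frac1{r^2}\Big(w_{rr}+\frac{w(1-w^2)}{r^2}\Big)\Omega .
\end{gather*}
So $A[w]$ solves \eqref{ymh} for $x\ne0$ if $w_t=w_{rr}+w(1-w^2)/r^2$. Let $g=\exp(\pi n_a\tau_a)$. Then $g^{-1}dg=2\Omega/r^2$ and $g^{-1}\Omega g=-\Omega$, so that
\begin{equation}\label{flip}
A[w]^g=A[-w]\qquad\text{for }x\neq0 .
\end{equation}

\begin{lemma}\label{prof}
There is a solution $W:(0,\infty)\to[-1,1]$ of
\begin{equation}\label{ode}
W''+\frac r2W'+\frac{W(1-W^2)}{r^2}=0
\end{equation}
such that $(1-W(|x|))/|x|^2$ is smooth on $\R^3$, and $1+W$ decreases rapidly at infinity together with all its derivatives.
\end{lemma}

\begin{proof}
Minimize
\[
J(W)=\int_0^\infty e^{r^2/4}\Big(W'^2+\frac{(1-W^2)^2}{2r^2}\Big)dr
\]
over locally absolutely continuous functions on $[0,\infty)$ with $W(0)=1$ and $W(\infty)=-1$. Truncation to $[-1,1]$ does not increase $J$. Also $|1+W(r)|^2\le J(W)\int_r^\infty e^{-s^2/4}ds$. So a minimizing sequence has a subsequence that converges uniformly to a minimizer $W$ with values in $[-1,1]$, and $W$ satisfies \eqref{ode}. At infinity $1+W=O(e^{-r^2/8})$. Integrating $(e^{r^2/4}W')'=-e^{r^2/4}W(1-W^2)/r^2$ gives the same bound for $W'$, and \eqref{ode} controls the higher derivatives.

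The function $y=1-W\geq0$ satisfies $y''+\frac r2y'=W(1+W)y/r^2$, and $W(1+W)\to2$ as $r\downarrow0$. So $r^{7/4}$ is a supersolution near $0$, and the maximum principle gives $y=O(r^{7/4})$. Regard $u=y/r^2=O(r^{-1/4})$ as a radial function on $\R^5\setminus\{0\}$. It satisfies
\[
\Delta u+\tfrac12x\cdot\n u=-u-3u^2+|x|^2u^3 .
\]
The singularity at $0$ is removable, and the right side lies in $L^6_{loc}(\R^5)$. Hence $u$ is $C^1$, and then smooth by elliptic regularity. So is its restriction to $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\mathcal A(t)=A[W(r/\sqrt t)]$. It is a classical solution on $\R^3\times(0,\infty)$, and $\mathcal A(x,t)=t^{-1/2}\mathcal A(x/\sqrt t,1)$. Its curvature is rapidly decreasing, and it is nonzero because $W$ is not constant.

(a) Let $\tilde g=\exp(\pi\chi(2r)n_a\tau_a)$, with $\chi$ as in Section \ref{secunif}. This is smooth and equals $g$ for $r\ge1$. Put $A(t)=\mathcal A(1+t)^{\tilde g}$. By \eqref{flip} and Lemma \ref{prof}, this is a smooth solution on $[0,\infty)$ with values in the Schwartz class. Self-similarity and gauge invariance give the stated formula with $c_{kmp}\ge0$, and $c_{002}>0$.

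Suppose that some $c_{kmp}=0$. A covariantly constant field in $L^2(\R^3)$ vanishes, so $U_m=0$ at all times. Then $B$ is a polynomial in $t$, which is incompatible with $\|B(t)\|_2^2=c_{002}(1+t)^{-1/2}$.

(b) The initial values of the solutions $\ell A(\ell x,\ell^2t)$, $\ell\ge1$, are bounded in $H_{1/2}$. For these solutions the integral in \eqref{int} equals
\[
c_{kmp}\int_0^{\ell^2t}s^{\sigma-\frac12}(1+s)^{-\sigma-\frac12}\,ds,
\]
which tends to infinity with $\ell$.

(c) Take $A(t)=\mathcal A(t)^g=A[-W(r/\sqrt t)]$. Then $|A(t)|$ is a constant multiple of $(1+W(r/\sqrt t))/r$. So $\|A(t)\|_q=c_qt^{\frac3{2q}-\frac12}\to0$ as $t\downarrow0$, for $2\le q<3$. The first derivatives of $A(t)$ are locally integrable, so its distributional curvature is the pointwise one. This curvature is the conjugate by $g$ of the curvature of $\mathcal A(t)$, and it lies in $W_1$ because $|\n g|\le C/r$. Finally $A'=g^{-1}\mathcal A'g$ is continuous into $L^q$ for $t>0$, and \eqref{ymh} holds almost everywhere.
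\end{proof}

\end{document}
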